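\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\dot{BV}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Mean oscillations and the total variation]{Mean oscillations and the total variation:\\ the endpoint case of Frank's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank's formula recovers $\|\nabla f\|_{L^p}$, $1<p<\infty$, from the distribution function of the mean oscillations of $f$ on balls. We determine exactly when it holds for $p=1$. It is then an inequality, which is valid with the sharp constant for every locally integrable function. A function of bounded variation gives equality if and only if its oscillations around affine functions are of lower order, and this happens for some purely singular functions. We also identify the functions whose mean oscillations lie in weak $L^1$.
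\end{abstract}

\maketitle

\section{Main result and discussion}

Let $d\geq1$. All functions in this paper are real-valued. For $f\in L^1_\loc(\R^d)$ we write $\|Df\|\in[0,\infty]$ for the total variation of $f$ on $\R^d$, and $\BV(\R^d)$ is the space on which it is finite. On the ball $B_r(a)$ with center $a$ and radius $r$ we consider the two oscillations
$$
m_f(a,r):=\fint_{B_r(a)}\Big|f(x)-\fint_{B_r(a)}f\Big|\,dx \,,
\qquad
\beta_f(a,r):=\inf_{\ell\ \text{affine}}\ \fint_{B_r(a)}|f-\ell|\,dx \,.
$$
They are functions on $\R^{d+1}_+=\R^d\times(0,\infty)$, which carries the measures $d\nu_p=r^{-p-1}\,da\,dr$.

For $1<p<\infty$, Frank \cite{Fr1} proved that $\sup_{\kappa>0}\kappa^p\nu_p(\{m_f>\kappa\})$ is comparable to $\|\nabla f\|_{L^p}^p$ and that, if these quantities are finite,
\begin{equation}\label{eq:frank}
\lim_{\kappa\to0}\kappa^p\nu_p(\{m_f>\kappa\})=p^{-1}c_d^p\,\|\nabla f\|_{L^p}^p\,,
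\qquad
c_d:=\fint_{B_1(0)}|x_1|\,dx=\frac{\Gamma(\frac{d+2}2)}{\sqrt\pi\,\Gamma(\frac{d+3}2)}\,.
\end{equation}
Both assertions fail for $p=1$. The next theorem shows what replaces them.

\begin{theorem}\label{main}
Every $f\in L^1_\loc(\R^d)$ satisfies
\begin{equation}\label{eq:sharp}
c_d\,\|Df\|\leq\limsup_{\kappa\to0}\kappa\,\nu_1(\{m_f>\kappa\})\,.
\end{equation}
For $f\in\BV(\R^d)$ the following are equivalent.
\begin{enumerate}
\item[(i)] Equality holds in \eqref{eq:sharp}.
\item[(ii)] $\lim_{\kappa\to0}\kappa\,\nu_1(\{m_f>\kappa\})=c_d\,\|Df\|$.
\item[(iii)] $\lim_{\kappa\to0}\kappa\,\nu_1(\{\beta_f>\kappa\})=0$.
\end{enumerate}
Moreover, for every $f\in L^1_\loc(\R^d)$,
\begin{equation}\label{eq:norm}
\sup_{\kappa>0}\kappa\,\nu_1(\{m_f>\kappa\})\simeq\|Df\|+\sup_{\kappa>0}\kappa\,\nu_1(\{\beta_f>\kappa\})\,.
\end{equation}
\end{theorem}

Constants implicit in $\lesssim$ and $\simeq$ depend only on $d$, unless we say otherwise. The equivalence of (i), (ii) and (iii) will be deduced from a stable version of it. Let
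$$
\mathcal M(f):=\limsup_{\kappa\to0}\kappa\,\nu_1(\{m_f>\kappa\})\,,\qquad
\mathcal B(f):=\limsup_{\kappa\to0}\kappa\,\nu_1(\{\beta_f>\kappa\})\,.
$$

\begin{theorem}\label{stable}
For every $\epsilon>0$ there is a $\delta>0$, depending only on $d$ and $\epsilon$, such that the following holds for all $f\in\BV(\R^d)$.
\begin{enumerate}
\item[(a)] If $\mathcal B(f)\leq\delta\|Df\|$, then
$\limsup_{\kappa\to0}\big|\kappa\,\nu_1(\{m_f>\kappa\})-c_d\|Df\|\big|\leq\epsilon\|Df\|$.
\item[(b)] If $\mathcal M(f)\leq(c_d+\delta)\|Df\|$, then $\mathcal B(f)\leq\epsilon\|Df\|$.
\end{enumerate}
\end{theorem}

\emph{Remarks.} (a) The closest earlier results are due to Frank. In \cite{Fr1} he proved (ii) for sufficiently regular functions. In \cite{Fr2} he showed that $\|Df\|\lesssim\liminf_{\kappa\to0}\kappa\,\nu_1(\{m_f>\kappa\})$, with an unspecified constant, and that this lower limit is infinite for some $f\in W^{1,1}(\R^d)\cap C_c(\R^d)$. The constant in \eqref{eq:sharp} is optimal, since smooth, compactly supported functions give equality.\\
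(b) Absolute continuity is neither sufficient nor necessary for (ii). The first assertion is the example from \cite{Fr2}. For the second, Proposition \ref{singular} gives, in every dimension, a nonconstant continuous function with $\nabla f=0$ almost everywhere that satisfies (ii). For a function built from the Cantor staircase, the right side of \eqref{eq:sharp} is finite and the inequality is strict (Remark \ref{cantor}).\\
(c) We will prove more than \eqref{eq:sharp}, namely
\begin{equation}\label{eq:cesaro}
c_d\,\|Df\|\leq\liminf_{\kappa\to0}\frac1{\ln(1/\kappa)}\int_\kappa^1\nu_1(\{m_f>s\})\,ds
\qquad\text{for all}\ f\in L^1_\loc(\R^d)\,.
\end{equation}
One would like to remove the average, that is, to have \eqref{eq:sharp} with $\liminf$ in place of $\limsup$. We have neither proved nor disproved this. By Theorem \ref{stable}(a), it holds up to an error $\epsilon\|Df\|$ when $\mathcal B(f)\leq\delta\|Df\|$.\\
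(d) The problem of characterizing the condition $m_f\in L^1_{\rm weak}(\R^{d+1}_+,\nu_1)$ is raised in \cite[Remark (g)]{Fr1}. An answer is given by \eqref{eq:norm}, together with Proposition \ref{wavelet} below.\\
(e) We borrow from \cite{Fr2} the use of an infinite convolution as a mollifier, the idea of passing from one scale to the next with the convex function $(\,\cdot-s)_+$, and the truncation argument for unbounded functions. To keep track of the constant, we use in Section \ref{sec:lower} a concave function and a ratio of scales close to $1$. In Section \ref{sec:upper} we build the mollifier from a kernel that is dictated by $m_f$ itself. The main step is the analysis of the defect in the resulting inequality.

\medskip

The rest of this section describes the background. Section \ref{sec:lower} contains the bound $\lesssim$ in \eqref{eq:norm}. In Section \ref{sec:upper} we prove \eqref{eq:sharp}, \eqref{eq:cesaro} and Theorem \ref{stable}(a), and in Section \ref{sec:equality} we prove Theorem \ref{stable}(b). Section \ref{sec:examples} treats wavelet coefficients and the examples.

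\subsection{Weak Besov spaces}

The numbers $\beta_f$ are familiar from the work of Dorronsoro \cite{Do}. The conditions on them in Theorem \ref{main} can be expressed by linear quantities. Fix a tensor product basis of compactly supported, orthonormal $C^2$ wavelets with generators $\psi^1,\ldots,\psi^{2^d-1}$; see \cite{Da}. For a dyadic cube $Q=2^{-k}(n+[0,1)^d)$ with side length $\ell_Q=2^{-k}$, let $\psi^i_Q(x):=\psi^i(2^kx-n)$, and put
$$
\alpha_Q:=\max_i\,|Q|^{-1}\Big|\int f\,\psi^i_Q\,dx\Big|\,,\qquad W_f(\kappa):=\sum_{Q:\ \alpha_Q>\kappa}\ell_Q^{d-1}\,.
$$

\begin{proposition}\label{wavelet}
For $f\in\BV(\R^d)$ one has, with constants depending on the wavelets,
$$
\sup_{\kappa>0}\kappa\,\nu_1(\{\beta_f>\kappa\})\simeq\sup_{\kappa>0}\kappa\,W_f(\kappa)\,.
$$
If these quantities are finite, then (iii) holds if and only if $\kappa\, W_f(\kappa)\to0$ as $\kappa\to0$.
\end{proposition}

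For instance, if $d=1$, then $m_f\in L^1_{\rm weak}(\nu_1)$ if and only if $f$ has bounded variation and the decreasing rearrangement of $(\alpha_Q)$ is $O(1/n)$. For such $f$, formula (ii) holds if and only if the rearrangement is $o(1/n)$.

Conditions of this kind define weak Besov spaces, which occur in the theory of Hankel operators \cite{Pe} and in real interpolation \cite{DSSVY}. For $d=1$, Rochberg and Semmes \cite{RS} placed the functions with mean oscillations in weak $L^1$ strictly between $\dot B^1_{1,1}$ and a weak Besov space. Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} proved weak-type estimates for the wavelet coefficients of all $BV$ functions, for weights outside a critical interval of exponents. The weight $\ell_Q^{d-1}$ corresponds to an endpoint of that interval.

\subsection{Nonlocal approximations of the total variation}

The analogue of \eqref{eq:frank} for differences $|f(x)-f(y)|$ goes back to Nguyen \cite{Ng}. For $p=1$, Brezis and Nguyen \cite{BN} proved the counterpart of \eqref{eq:sharp} and exhibited a variety of pathologies of the pointwise limit. We are not aware of an earlier description of the cases of equality, either for differences or for mean oscillations.

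Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY} embedded Nguyen's functional in a family with a parameter $\gamma$. For differences as well as for mean oscillations, this family characterizes $\BV$ when $\gamma\notin[-1,0]$; see Hyt\"onen, Yang, Yuan and Zhao \cite{HYYZ} and the references there. The functional studied here has $\gamma=-1$. For extensions of Frank's theorem with $p>1$ to metric spaces, see \cite{HK,HYYZ}.

\section{The lower bound on $\|Df\|$}\label{sec:lower}

From now on we abbreviate $\nu=\nu_1$, $m=m_f$, $\beta=\beta_f$, $B_r=B_r(0)$ and $N_g(s)=\nu(\{g>s\})$. For a kernel $\phi$ we write $\phi_r=r^{-d}\phi(\cdot/r)$. Convolutions act in the variable $a$.

We collect some elementary facts. We have $\beta\leq m$, and
\begin{equation}\label{eq:nested}
m(y,\rho)\leq2(r/\rho)^d\,m(a,r)\qquad\text{if}\ B_\rho(y)\subset B_r(a)\,.
\end{equation}
The substitution $r\mapsto\lambda r$ gives
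\begin{equation}\label{eq:dilate}
\nu(\{(a,r):\ g(a,\lambda r)>s\})=\lambda\,N_g(s)\,.
\end{equation}
If $\ell$ is affine, then $m_\ell(y,r)=c_d\,r|\nabla\ell|$. Since $|m_f-m_\ell|\leq m_{f-\ell}$, it follows that
\begin{equation}\label{eq:affine}
\big|m(y,r)-c_d\,r|\nabla\ell|\big|\leq2^{d+1}\fint_{B_{2r}(a)}|f-\ell|\,dx\qquad\text{if}\ |y-a|\leq r\,.
\end{equation}

\begin{proposition}\label{upper}
For every $\epsilon>0$ there is a $C_\epsilon$, depending only on $d$ and $\epsilon$, such that for all $f\in\BV(\R^d)$ and all $0<s_0\leq\infty$,
$$
\sup_{s<s_0}sN_m(s)\leq(c_d+\epsilon)\|Df\|+C_\epsilon\sup_{s<s_0}sN_\beta(s)\,.
$$
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $1<\lambda<2$ and let $\eta\in C_c^\infty(B_{1-1/\lambda})$ be a probability density. Set $\phi:=\eta*\eta_{1/\lambda}*\eta_{1/\lambda^2}*\cdots$. This is the density of $\sum_{j\geq0}\lambda^{-j}X_j$, where the $X_j$ are independent with density $\eta$. Thus $\phi\in C_c^\infty(B_1)$ and $\phi_{\lambda r}=\eta_{\lambda r}*\phi_r$, and $\eta_{\lambda r}$ is supported in $B_r$. The function
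$$
g(a,r):=c_d\,r\,|\nabla(\phi_r*f)(a)|
$$
satisfies
\begin{equation}\label{eq:g}
\int_{\R^d}g(a,r)\,da\leq c_d\,r\|Df\|\,,\qquad g(\cdot,\lambda r)\leq\lambda\,\eta_{\lambda r}*g(\cdot,r)\,.
\end{equation}
Since $\nabla(\phi_r*\ell)=\nabla\ell$ for affine $\ell$, inequality \eqref{eq:affine} also holds with $g$ in place of $m$, with a constant that depends on $\phi$. Hence there is a $C_1\geq1$, depending on $\phi$, such that $b(a,r):=C_1\beta(a,2r)$ satisfies
\begin{equation}\label{eq:gb}
|m(a,r)-g(a,r)|\leq b(a,r)\,,\qquad|g(y,r)-g(a,r)|\leq b(a,r)\quad\text{if}\ |y-a|\leq r\,.
\end{equation}
By \eqref{eq:dilate},
$$
\Gamma:=\sup_{s<s_0}sN_b(s)\leq2C_1\sup_{s<s_0}sN_\beta(s)\,.
$$

\medskip

\emph{Step 2.} Let $0<\delta<(\lambda-1)/(4\lambda)$. We claim that
\begin{equation}\label{eq:concave}
\begin{split}
\lambda^{-1}\min\{g(a,\lambda r),\lambda s\}&\leq\big(\eta_{\lambda r}*\min\{g(\cdot,r),s\}\big)(a)\\
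&\quad+s\,\1(b(a,r)>\delta s)+2\delta s\,\1(g(a,r)>s/2)\,.
\end{split}
\end{equation}
By \eqref{eq:g}, the left side is at most $\min\{(\eta_{\lambda r}*g(\cdot,r))(a),s\}$. This settles the case $b(a,r)>\delta s$. Suppose that $b(a,r)\leq\delta s$. Then, by \eqref{eq:gb}, both this minimum and the first term on the right side of \eqref{eq:concave} are within $\delta s$ of $\min\{g(a,r),s\}$. If in addition $g(a,r)\leq s/2$, then $g(\cdot,r)\leq s$ on $B_r(a)$, and the two quantities are equal. This proves \eqref{eq:concave}.

\medskip

\emph{Step 3.} Let $J_s(r):=r^{-1}\int\min\{g(a,r),s\}\,da$, so that $0\leq J_s\leq c_d\|Df\|$. Fix $0<r_1<r_2<\infty$ and let $N^*(s):=\nu(\{g>s\}\cap\{r_1<r<r_2\})$. By \eqref{eq:g}, $S:=\sup_{s<s_0}sN^*(s)$ is finite. We have
\begin{align*}
(\lambda-1)sN^*(\lambda s)&\leq\int_s^{\lambda s}N^*(t)\,dt\\
&=\int_{r_1}^{r_2}\big(J_{\lambda s}(r)-J_{\lambda s}(\lambda r)\big)\frac{dr}r+\int_{r_1}^{r_2}\big(J_{\lambda s}(\lambda r)-J_s(r)\big)\frac{dr}r\,.
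\end{align*}
The first integral on the right telescopes and is at most $c_d\|Df\|\ln\lambda$. By \eqref{eq:concave}, the second is at most $sN_b(\delta s)+2\delta sN^*(s/2)$. Taking the supremum over $s<s_0/\lambda$, we find
$$
\frac{\lambda-1}\lambda\,S\leq c_d\|Df\|\ln\lambda+\frac\Gamma\delta+4\delta S\,.
$$
We absorb the last term and let $r_1\to0$ and $r_2\to\infty$. Since $N_m(s)\leq N_g((1-\delta)s)+N_b(\delta s)$ by \eqref{eq:gb}, this gives
$$
\sup_{s<s_0}sN_m(s)\leq\frac{c_d\|Df\|\ln\lambda+\Gamma/\delta}{(1-\delta)\big(\frac{\lambda-1}\lambda-4\delta\big)}+\frac\Gamma\delta\,.
$$
It remains to choose first $\lambda$ close to $1$ and then $\delta$ small.
\end{proof}

\section{The upper bound on $\|Df\|$}\label{sec:upper}

We begin with a linear minorant of $m$ that loses nothing on affine functions with a given gradient direction. Let $e$ be a unit vector and set
$$
L(a,r):=\fint_{B_r(a)}\sgn((x-a)\cdot e)\,f(x)\,dx\,.
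$$
Clearly $|L|\leq m$. With $x':=x-(x\cdot e)e$, define
$$
T(x):=\frac{\sqrt{1-|x'|^2}-|x\cdot e|}{c_d\,|B_1|}\,\1_{B_1}(x)\,.
$$
This function is continuous and nonnegative, and $\partial_eT=-(c_d|B_1|)^{-1}\sgn(x\cdot e)\1_{B_1}$. It follows that $\int T\,dx=-\int(x\cdot e)\,\partial_eT\,dx=1$ and that $L(\cdot,r)=c_d\,r\,\partial_e(T_r*f)$.

Let $\theta:=T_{1/2}*T_{1/4}*T_{1/8}*\cdots$. This is a probability density, supported in $\overline{B_1}$, and $\theta_{2r}=T_r*\theta_r$. We put
$$
v(\cdot,r):=\theta_r*L(\cdot,r)=c_d\,r\,\partial_e(\theta_{2r}*f)\,,\qquad w(\cdot,r):=\theta_r*m(\cdot,r)\,.
$$
Then
\begin{equation}\label{eq:vw}
|v|\leq w\,,\qquad v(\cdot,2r)=2\,T_{2r}*v(\cdot,r)\,.
\end{equation}

The direction $e$ will depend on the position. Given $0<V<\|Df\|$, there are finitely many disjoint open cubes $Q_j$, unit vectors $e_j$ and functions $\zeta_j\in C_c^\infty(Q_j)$ with $0\leq\zeta_j\leq1$ such that
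\begin{equation}\label{eq:family}
-\sum_j\int f\,\partial_{e_j}\zeta_j\,dx>V\,.
\end{equation}
Indeed, if $f\in\BV$, we take the cubes from a fine grid whose faces are $|Df|$-null, so that $\sum_j|Df(Q_j)|>V$, and we let $e_j$ point in the direction of $Df(Q_j)$. If $f\notin\BV$, one large cube and a coordinate vector, with a suitable sign, will do. Having fixed such a family, we define $v$ and $w$ on $Q_j\times(0,\infty)$ using $e=e_j$, and we set
$$
\Omega_k:=\bigcup_j\big\{(a,r):\ \dist(a,\R^d\setminus Q_j)>kr\big\}\,,\qquad k\geq1\,.
$$
We write $f^M:=\max\{-M,\min\{f,M\}\}$.

\begin{lemma}\label{flux}
Assume that $f$ is bounded or belongs to $\BV(\R^d)$, and let $k\geq2$. Then, for all sufficiently small $s>0$,
$$
\int_s^{2s}\nu(\Omega_k\cap\{v>t\})\,dt\geq c_d\,V\ln2\,.
$$
\end{lemma}

\begin{proof}
Let $\Omega(r):=\{a:(a,r)\in\Omega_k\}$ and
$$
F_s(r):=r^{-1}\int_{\Omega(r)}(v(a,r)-s)_+\,da\,.
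$$
If $a\in\Omega(2r)\cap Q_j$ and $|y-a|\leq2r$, then $y\in\Omega(r)\cap Q_j$, because $k\geq2$. Thus \eqref{eq:vw} and Jensen's inequality give $F_{2s}(2r)\leq F_s(r)$. Consequently, for $0<\rho<r_0$,
\begin{equation}\label{eq:telescope}
\begin{split}
\int_s^{2s}\nu(\Omega_k\cap\{v>t\})\,dt&\geq\int_\rho^{r_0}\big(F_s(r)-F_{2s}(r)\big)\frac{dr}r\\
&\geq\int_{r_0}^{2r_0}F_{2s}(r)\frac{dr}r-\int_\rho^{2\rho}F_{2s}(r)\frac{dr}r\,.
\end{split}
\end{equation}

As $r\to0$, the quantity $r^{-1}\sum_j\int\zeta_j(a)v(a,r)\,da$ tends to $c_d$ times the left side of \eqref{eq:family}. We fix $V'>V$ and $r_0>0$ such that, for all $r\leq2r_0$, this quantity is at least $c_dV'$ and $\supp\zeta_j\subset\Omega(r)$ for every $j$. Then, for $r_0\leq r\leq2r_0$ and all small $s$,
$$
F_{2s}(r)\geq c_dV'-2s\,r_0^{-1}\sum_j|Q_j|\geq c_dV\,.
$$

It remains to show that the last term in \eqref{eq:telescope} tends to zero with $\rho$. We may assume that $\nu(\Omega_k\cap\{v>2s\})<\infty$, since otherwise there is nothing to prove. Let $E(r):=\{a\in\Omega(r):v(a,r)>2s\}$. The function $v$ depends linearly on $f$, and we split $f=f^M+(f-f^M)$. With $n_0$ denoting the number of cubes, we get
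$$
F_{2s}(r)\leq r^{-1}\int_{E(r)}|v(a,r)|\,da\leq M\,r^{-1}|E(r)|+n_0\,c_d\,\|D(f-f^M)\|\,.
$$
Now $\int_\rho^{2\rho}|E(r)|\,r^{-2}\,dr\to0$ as $\rho\to0$. Moreover, $\|D(f-f^M)\|\to0$ as $M\to\infty$. This is trivial for bounded $f$ and follows from the coarea formula for $f\in\BV$.
\end{proof}

Next we pass from $v$ to $m$. For $0<s_1<s_2$ let
\begin{equation}\label{eq:psi}
\Psi(t):=\min\{(t-s_1)_+,\,s_2-s_1\}\,,
\end{equation}
so that $\int_E\Psi(g)\,d\nu=\int_{s_1}^{s_2}\nu(E\cap\{g>t\})\,dt$ for measurable $E$ and $g$. With $C_0:=2^{d+2}$, let
$$
R(s):=2\int_{\{m>s/C_0\}}\min\{s,C_0\beta\}\,d\nu\,.
$$
For every $\gamma>0$ we have
\begin{equation}\label{eq:R}
R(s)\leq2sN_m(s/C_0)\,,\qquad R(s)\leq2sN_\beta(\gamma s)+2C_0\gamma sN_m(s/C_0)\,.
\end{equation}

\begin{lemma}\label{key}
Assume that $f$ is bounded or belongs to $\BV(\R^d)$, and that $N_m(s)<\infty$ for all $s>0$. Let $k\geq2$. Then, for all sufficiently small $s_2$ and all $n\geq1$, the function \eqref{eq:psi} with $s_1=2^{-n}s_2$ satisfies
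\begin{equation}\label{eq:key}
n\,c_d\,V\ln2+\int_{\Omega_k}\big(\Psi(w)-\Psi(v)\big)\,d\nu\leq\int_{\Omega_{k-1}}\Psi(m)\,d\nu+R(s_2)\,.
\end{equation}
\end{lemma}

Here the right side is finite, and the integrand on the left is nonnegative.

\begin{proof}
If $m(a,2r)\leq s_2/C_0$, then $m(\cdot,r)\leq s_2$ on $\overline{B_r(a)}$ by \eqref{eq:nested}. Since $\Psi$ is convex on $(-\infty,s_2]$, in this case
$$
\Psi(w(a,r))-\big(\theta_r*\Psi(m(\cdot,r))\big)(a)\leq0\,.
$$
In every case this difference is at most $\min\{s_2,C_0\beta(a,2r)\}$. Indeed, $\Psi$ is $1$-Lipschitz with values in $[0,s_2]$, and by \eqref{eq:affine} any two values of $m(\cdot,r)$ on $\overline{B_r(a)}$ differ by at most $C_0\beta(a,2r)$. Integrating over $\Omega_k$ and using \eqref{eq:dilate}, we obtain
$$
\int_{\Omega_k}\Psi(w)\,d\nu\leq\int_{\Omega_{k-1}}\Psi(m)\,d\nu+R(s_2)\,.
$$
On the other hand, $\int_{\Omega_k}\Psi(v)\,d\nu\geq n\,c_dV\ln2$ by Lemma \ref{flux}.
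\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. First part]
We prove \eqref{eq:cesaro}, which implies \eqref{eq:sharp}. Denote its right side by $I(f)$. We may assume that $I(f)<\infty$, and then $N_m(s)<\infty$ for all $s>0$. If $f$ is bounded or in $\BV$, we fix a small $s_2$ in \eqref{eq:key} and let $n\to\infty$. This gives $c_dV\leq I(f)$ for every $V<\|Df\|$, as required.

For general $f$ we have $m_{f^M}\leq2m_f$. Thus, by the bounded case, $c_d\|Df^M\|\leq I(f^M)\leq2I(f)$. By lower semicontinuity, $f\in\BV$, and the previous case applies.

The bound $\gtrsim$ in \eqref{eq:norm} follows from \eqref{eq:sharp} and $\beta\leq m$. The bound $\lesssim$ is Proposition~\ref{upper} with $s_0=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}(a)]
By homogeneity we may assume that $\|Df\|=1$. Let $0<\alpha<1$. If $\delta$ is small enough in terms of $d$ and $\alpha$, then $\mathcal M(f)\leq c_d+\alpha\leq2$ by Proposition \ref{upper}, and, by \eqref{eq:R} with $\gamma=\sqrt\delta$,
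$$
\limsup_{s\to0}R(s)\leq(2+4C_0^2)\sqrt\delta\leq\alpha\,.
$$
Lemma \ref{key} with $n=1$ and $V\to1$ therefore gives
$$
\liminf_{s\to0}\int_s^{2s}N_m(t)\,dt\geq c_d\ln2-\alpha\,.
$$
For $1<\lambda<2$, this integral is at most $(\lambda-1)sN_m(s)+\int_{\lambda s}^{2s}N_m(t)\,dt$, and the upper limit of the last term is at most $(c_d+\alpha)\ln(2/\lambda)$. Hence
$$
\frac{c_d\ln\lambda-2\alpha}{\lambda-1}\leq\liminf_{s\to0}sN_m(s)\leq\limsup_{s\to0}sN_m(s)\leq c_d+\alpha\,.
$$
We choose first $\lambda$ close to $1$ and then $\alpha$ small.
\end{proof}

\section{The case of equality}\label{sec:equality}

When \eqref{eq:sharp} is almost an equality, \eqref{eq:key} forces $w-v$ to be small. We first show that this makes $f$ almost affine.

\begin{lemma}\label{rigid}
For every $\delta>0$ there are $0<\tau<1$ and $C<\infty$, depending only on $d$ and $\delta$, such that for all $f\in L^1_\loc(\R^d)$, all unit vectors $e$ and all $(a,r)\in\R^{d+1}_+$,
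$$
\beta(a,r)\leq\delta\,m(a,6r)+C\,r^{-d-1}\int_{\tau r}^r\int_{B_{4r}(a)}(w-v)(y,\rho)\,dy\,d\rho\,.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} By translation, scaling and rotation we may assume that $a=0$, $r=1$ and that $e$ is fixed. Let $\Delta:=m-L\geq0$, so that $(w-v)(\cdot,\rho)=\theta_\rho*\Delta(\cdot,\rho)$. For $\rho<1$ we have
$$
\int_{B_3}\Delta(y,\rho)\,dy\leq\int_{B_4}(w-v)(y,\rho)\,dy
$$
and
$$
\int_{B_3}\Delta(y,\rho)\,dy\leq2\int_{B_3}m(y,\rho)\,dy\leq4|B_6|\,m(0,6)\,.
$$
It therefore suffices to find, for every $\delta>0$, a constant $C$ such that
\begin{equation}\label{eq:rigid}
\beta(0,1)\leq\delta\,m(0,6)+C\int_0^1\int_{B_3}\Delta(y,\rho)\,dy\,d\rho\,.
\end{equation}
Indeed, choosing $\tau$ with $4|B_6|C\tau\leq\delta$ then gives the lemma with $2\delta$ in place of $\delta$.

Suppose that \eqref{eq:rigid} fails for every $C$. Then there are $f_n$, with mean zero on $B_6$ and bounded in $L^1(B_6)$, such that $\beta_{f_n}(0,1)=1$ and $\int_0^1\int_{B_3}\Delta_n\,dy\,d\rho\to0$. After passing to a subsequence, we have
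\begin{equation}\label{eq:goodrho}
\int_{B_3}\Delta_n(y,\rho)\,dy\to0\qquad\text{for almost every}\ \rho\in(0,1)\,.
\end{equation}

\medskip

\emph{Step 2.} Let $A_\rho f(y):=\fint_{B_\rho(y)}f$. Fix $\rho$ as in \eqref{eq:goodrho} and $z\perp e$ with $|z|<\rho/2$. We claim that
\begin{equation}\label{eq:meanvalue}
\|f_n-A_\rho f_n(\cdot+z)\|_{L^1(B_2)}\to0\,.
\end{equation}
Since $|u|-u=2u_-$, we can write
$$
\Delta_n(y,\rho)=2\fint_{B_\rho(y)}\Big(\sgn((x-y)\cdot e)\,\big(f_n(x)-A_\rho f_n(y)\big)\Big)_-dx\,.
$$
For $0<t<\rho/4$ and $x\in B_2$, let $h_n^\pm(x)$ be the mean of $A_\rho f_n$ over $B_t(x+z\pm te)$. Every $y$ in this ball satisfies $|x-y|<\rho$ and $\pm(x-y)\cdot e<0$. Hence
$$
\int_{B_2}(f_n-h_n^+)_+\,dx+\int_{B_2}(h_n^--f_n)_+\,dx\leq\Big(\frac\rho t\Big)^d\int_{B_3}\Delta_n(y,\rho)\,dy\to0\,.
$$
Moreover, for $|\xi|\leq\rho/2$,
\begin{equation}\label{eq:translate}
\|A_\rho f_n(\cdot+z+\xi)-A_\rho f_n(\cdot+z)\|_{L^1(B_2)}\lesssim\frac{|\xi|}\rho\,\|f_n\|_{L^1(B_6)}\,.
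\end{equation}
So both $h_n^+$ and $h_n^-$ are within $O(t/\rho)$ of $A_\rho f_n(\cdot+z)$ in $L^1(B_2)$, uniformly in $n$. Letting $n\to\infty$ and then $t\to0$, we obtain \eqref{eq:meanvalue}.

\medskip

\emph{Step 3.} By \eqref{eq:translate} and the Kolmogorov--Riesz theorem, $(A_\rho f_n)_n$ is precompact in $L^1(B_2)$. By \eqref{eq:meanvalue} with $z=0$, a subsequence of $(f_n)$ converges in $L^1(B_2)$ to a function $f$. For almost every $\rho\in(0,1)$ and every $z\perp e$ with $|z|<\rho/2$, the limit satisfies
$$
f(x)=A_\rho f(x+z)\qquad\text{for almost every}\ x\in B_{2-2\rho}\,.
$$
Taking $z=0$, we see that $f$ has a continuous representative on $B_2$ and that this representative has the mean value property for small balls. So $f$ is harmonic. Taking $z\neq0$, we see that its derivatives in the directions orthogonal to $e$ vanish. Therefore $\partial_e^2f=0$ as well, and $f$ is affine on $B_2$. This contradicts $\beta_{f_n}(0,1)=1$.
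\end{proof}

We return to a family of cubes and directions as in Section \ref{sec:upper}. With $\Psi$ from \eqref{eq:psi}, we define the defect
\begin{align*}
X(s_1,s_2)&:=\int_{\R^{d+1}_+\setminus\Omega_6}\Psi(m)\,d\nu+\int_{\Omega_2}\big(\Psi(w)-\Psi(v)\big)\,d\nu\\
&\phantom{:}=\int_{s_1}^{s_2}\Big(\nu(\{m>t\}\setminus\Omega_6)+\nu(\{v\leq t<w\}\cap\Omega_2)\Big)\,dt\,.
\end{align*}
The second expression shows that $X$ is an additive function of the interval $[s_1,s_2]$.

\begin{lemma}\label{levels}
For every $\gamma>0$ there are an integer $l\geq1$ and a constant $C_\gamma$, both depending only on $d$ and $\gamma$, such that for all $s>0$,
$$
sN_\beta(s)\leq6sN_m(s/\gamma)+C_\gamma\,X(2^{-l}s,2^ls)\,.
$$
\end{lemma}

\begin{proof}
Let $\tau$ and $C$ be given by Lemma \ref{rigid} with $\delta=\gamma/2$. Choose $l\geq1$ with
$$
2^l\geq2(6/\tau)^d\gamma^{-1}\qquad\text{and}\qquad2^l\geq8C|B_4|\,.
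$$
We take $s_1=2^{-l}s$ and $s_2=2^ls$, write $X=X(s_1,s_2)$, and divide the points with $\beta(a,r)>s$ into three classes.

Those with $m(a,6r)>s/\gamma$ have measure at most $6N_m(s/\gamma)$, by \eqref{eq:dilate}. Those outside $\Omega_6$ satisfy $\Psi(m)\geq s/2$ and so have measure at most $2X/s$.

Let $(a,r)$ be one of the remaining points. The box $U(a,r):=B_{4r}(a)\times(\tau r,r)$ lies in $\Omega_2$, above a single cube $Q_j$. On this box, \eqref{eq:nested} and \eqref{eq:vw} give
$$
|v|\leq w\leq2(6/\tau)^d\,m(a,6r)\leq s_2\,,
$$
and therefore
$$
w-v\leq2(w-v_+)\leq2\big(\Psi(w)-\Psi(v)\big)+2s_1\,.
$$
We insert this into Lemma \ref{rigid}. Since $\delta\,m(a,6r)\leq s/2$ and $2C|B_4|s_1\leq s/4$, we find
$$
s\leq8C\,r^{-d-1}\iint_{U(a,r)}\big(\Psi(w)-\Psi(v)\big)\,dy\,d\rho\,.
$$
We integrate this over the third class with respect to $\nu$. For fixed $(y,\rho)$,
$$
\int\1\big((y,\rho)\in U(a,r)\big)\,r^{-d-1}\,d\nu(a,r)\leq|B_4|\int_\rho^\infty\frac{dr}{r^3}=\frac{|B_4|}{2\rho^2}\,.
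$$
Thus the third class has measure at most $4C|B_4|X/s$.
\end{proof}

The error $R(s)$ in \eqref{eq:key} is bounded, but at first not known to be small. We therefore use \eqref{eq:key} twice. The first application shows that $R$ is small at sufficiently many levels, and the second one starts from such a level.

\begin{proof}[Proof of Theorem \ref{stable}(b)]
We may assume that $\|Df\|=1$, $\epsilon<1$ and $\delta\leq1/2$. Below, ``small $s$'' refers to a threshold that may depend on everything, including $f$, whereas all constants are independent of $f$.

\medskip

\emph{Step 1.} For small $s$ we have $sN_m(s)\leq c_d+2\delta\leq2$. In particular, $N_m$ is finite everywhere and, by \eqref{eq:R}, $R(s)\leq4C_0$ for small $s$. We choose the cubes and directions for $V=1-\delta$. If $s_2=s$ is small and $s_1=2^{-n}s$, then
$$
\int_{\R^{d+1}_+}\Psi(m)\,d\nu\leq n\,(c_d+2\delta)\ln2\,.
$$
Comparing this with \eqref{eq:key} for $k=7$ and for $k=2$, we see that each of the two integrals defining $X$ is at most $3\delta n+R(s)$. Thus, for small $s$ and all $n\geq1$,
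\begin{equation}\label{eq:defect}
X(2^{-n}s,s)\leq6\delta n+2R(s)\,.
\end{equation}
Moreover, for each $\gamma>0$ and small $s$, Lemma \ref{levels} gives
\begin{equation}\label{eq:levels}
sN_\beta(s)\leq12\gamma+C_\gamma\,X(2^{-l}s,2^ls)\,.
\end{equation}

\medskip

\emph{Step 2.} We claim that for every $\alpha>0$ there are $n\geq1$ and $\delta_1>0$, depending only on $d$ and $\alpha$, with the following property. If $\delta\leq\delta_1$, then every interval $[\sigma,2^n\sigma]$ with small $\sigma$ contains a point $s$ with $R(s)\leq\alpha$.

Choose $\gamma$ with $(26+4C_0^2)\sqrt\gamma\leq\alpha$, and let $l$ and $C_\gamma$ be as in \eqref{eq:levels}. Let $K\geq1$ and $n=2lK$. We divide $[\sqrt\gamma\,\sigma,2^n\sqrt\gamma\,\sigma]$ into $K$ intervals of the form $[2^{-l}t,2^lt]$. By \eqref{eq:defect} and additivity, one of them satisfies
$$
X(2^{-l}t,2^lt)\leq12\delta l+8C_0/K\,.
$$
If $K$ is large and $\delta$ is small, both in terms of $d$ and $\gamma$, then \eqref{eq:levels} yields $tN_\beta(t)\leq13\gamma$. The point $s:=t/\sqrt\gamma$ lies in $[\sigma,2^n\sigma]$. By \eqref{eq:R} with $\sqrt\gamma$ in place of $\gamma$,
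$$
R(s)\leq2\gamma^{-1/2}\,tN_\beta(t)+4C_0^2\sqrt\gamma\leq\alpha\,.
$$
This proves the claim.

\medskip

\emph{Step 3.} We now take $\gamma:=\epsilon/24$, with the corresponding $l$ and $C_\gamma$, and apply Step~2 with $\alpha:=\epsilon/(8C_\gamma)$. Let $\delta\leq\delta_1$. For every small $s$ there is an $s'\in[2^ls,2^{n+l}s]$ with $R(s')\leq\alpha$. Since $[2^{-l}s,2^ls]\subset[2^{-n-2l}s',s']$, inequalities \eqref{eq:defect} and \eqref{eq:levels} give
$$
sN_\beta(s)\leq12\gamma+C_\gamma\big(6\delta(n+2l)+2\alpha\big)=\tfrac34\epsilon+6C_\gamma(n+2l)\,\delta\,.
$$
The right side is at most $\epsilon$ if $\delta$ is small enough in terms of $d$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. Second part]
Letting $\epsilon\to0$ in Theorem \ref{stable}, we see that (i) implies (iii) and that (iii) implies (ii). Trivially, (ii) implies (i).
\end{proof}

\section{Wavelet coefficients and examples}\label{sec:examples}

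\begin{proof}[Proof of Proposition \ref{wavelet}]
In this proof, constants may depend on the wavelets. Let $K\geq1$ be such that $\supp\psi_Q^i\subset B_{K\ell_Q}(a)$ for all $a\in Q$. The wavelets are orthogonal to affine functions, so $\alpha_Q\lesssim\beta$ on $Q\times(K\ell_Q,2K\ell_Q)$. These boxes are disjoint and have measure $\ell_Q^{d-1}/(2K)$. Hence $W_f(C\kappa)\lesssim N_\beta(\kappa)$, which gives one direction of both assertions.

For the converse, let $P_k$ be the projections of the multiresolution analysis. We have $P_kf\to f$ in $L^1_\loc$ as $k\to\infty$. Since $P_k$ reproduces constants, the Poincar\'e inequality gives $\|D^2P_kf\|_{L^\infty}\lesssim2^{k(d+1)}\|Df\|$, and this tends to zero as $k\to-\infty$. As $\beta_f(a,r)$ is a seminorm in $f$, it follows that $\beta\lesssim\sum_Q\alpha_Qk_Q$, where
$$
k_Q(a,r):=\min\big\{(r/\ell_Q)^2,(\ell_Q/r)^d\big\}\,\1\big(\dist(a,Q)\leq(K+1)\max\{r,\ell_Q\}\big)\,.
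$$

Let $p:=1-1/(3d)$. We claim that, for all nonnegative sequences $(u_Q)$,
\begin{equation}\label{eq:strong}
\int\Big(\sum_Qu_Qk_Q\Big)^qd\nu\lesssim\sum_Qu_Q^q\,\ell_Q^{d-1}\qquad\text{for}\ q=p\ \text{and}\ q=2\,.
\end{equation}
For $q=p$ this follows from the subadditivity of $t\mapsto t^p$ and from $\int k_Q^p\,d\nu\lesssim\ell_Q^{d-1}$, which holds because $2p>1$ and $dp>d-1$. For $q=2$ it follows from the Cauchy--Schwarz inequality, since
$$
\sum_Qk_Q(a,r)\,(\ell_Q/r)^{1/2}\lesssim1\,,\qquad\int k_Q(a,r)\,(r/\ell_Q)^{1/2}\,d\nu\lesssim\ell_Q^{d-1}\,.
$$

We apply \eqref{eq:strong} with $q=p$ to the coefficients $\alpha_Q>\kappa$ and with $q=2$ to the others. With $\omega(t):=tW_f(t)$, the inequality of Chebyshev and the layer cake formula give
\begin{align*}
\kappa N_\beta(\kappa)&\lesssim\kappa^{1-p}\sum_{\alpha_Q>\kappa}\alpha_Q^p\,\ell_Q^{d-1}+\kappa^{-1}\sum_{\alpha_Q\leq\kappa}\alpha_Q^2\,\ell_Q^{d-1}\\
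&\lesssim\int_0^\infty\min\{1,u^{p-2}\}\,\omega(\kappa u)\,du\,.
\end{align*}
The right side is $\lesssim\sup\omega$. If $\omega$ is bounded and $\omega(0+)=0$, it tends to zero with $\kappa$ by dominated convergence.
\end{proof}

\begin{proposition}\label{singular}
For every $d\geq1$ there is a nonzero $f\in C_c(\R^d)\cap\BV(\R^d)$ such that $Df$ is singular with respect to Lebesgue measure and
$$
\lim_{\kappa\to0}\kappa\,\nu_1(\{m_f>\kappa\})=c_d\,\|Df\|\,.
$$
\end{proposition}

\begin{proof}
We use the following known fact; see \cite{Car,AAN} and, for an explicit construction, \cite{Can}. There is a nonzero, positive, $1$-periodic, singular Radon measure $\sigma$ on $\R$ which is \emph{symmetric}. This means that $\sigma(I)/\sigma(I')\to1$ uniformly as $|I|\to0$, where $I$ and $I'$ are adjacent intervals of equal length. Such a measure has no atoms, has full support, and is doubling.

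Let $h$ be a primitive of $\sigma$, let $0\not\equiv\zeta\in C_c^\infty(\R^d)$, and put
$$
f(x):=\zeta(H(x))\,,\qquad H(x):=(h(x_1),\ldots,h(x_d))\,.
$$
Then $f$ is nonzero, continuous and compactly supported, and
$$
\partial_if=(\partial_i\zeta)(H(x))\,d\sigma(x_i)\prod_{j\neq i}dx_j
$$
is a finite singular measure. By Theorem \ref{main} it suffices to verify (iii). Constants may now depend on $\sigma$ and $\zeta$.

Let $\sigma(t,r):=\sigma([t-r,t+r])$. Divide $[t-r,t+r]$ into a large, fixed number of equal parts. Symmetry and the monotonicity of $h$ show that
$$
\sup_{|x-t|\leq r}\Big|h(x)-h(t)-\frac{x-t}{2r}\,\sigma(t,r)\Big|=o(\sigma(t,r))
$$
as $r\to0$, uniformly in $t$. Also $\sup_t\sigma(t,r)\to0$. By Taylor's formula for $\zeta$,
\begin{equation}\label{eq:flat}
\beta(a,r)\leq\epsilon(r)\max_i\sigma(a_i,r)\qquad\text{with}\ \epsilon(r)\to0\ \text{as}\ r\to0\,.
\end{equation}

Next, let $0<s<\sigma([0,1))$. The maximal dyadic subintervals of $[0,1)$ of measure at most $s$ form a finite partition of $[0,1)$. By doubling, each of them has measure $\gtrsim s$, so there are $\lesssim1/s$ of them. They are the leaves of a binary tree whose interior vertices are the dyadic intervals of measure greater than $s$. Hence the number of the latter is $\lesssim1/s$ as well. Using doubling again, we conclude that
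$$
\int_0^1\int_0^1\1(\sigma(t,r)>s)\,\frac{dt\,dr}{r^2}\lesssim\frac1s\qquad\text{for all}\ s>0\,.
$$
For $r<1$, the function $\beta(\cdot,r)$ is supported in a fixed bounded set. Thus \eqref{eq:flat} gives, for $r_0<1$,
$$
\kappa\,\nu(\{\beta>\kappa\}\cap\{r<r_0\})\lesssim\sup_{r<r_0}\epsilon(r)\,.
$$

Finally, $\beta(a,r)\lesssim r^{-d}$, and $\beta(a,r)=0$ unless $|a|\lesssim1+r$. Therefore
$$
\nu(\{\beta>\kappa\}\cap\{r\geq r_0\})\lesssim\int_{r_0<r<C\kappa^{-1/d}}(1+r)^d\,\frac{dr}{r^2}=o(1/\kappa)\,.
$$
Letting $\kappa\to0$ and then $r_0\to0$, we obtain (iii).
\end{proof}

\begin{remark}\label{cantor}
Let $d=1$, let $h$ be the ternary Cantor function, extended by constants, and let $f:=h-h(\cdot-2)$. For $r\simeq3^{-k}$ with $k\geq0$, the function $m(\cdot,r)$ is $\lesssim2^{-k}$ and is supported in a set of length $\lesssim(2/3)^k$. These radii contribute $\lesssim\sum_{2^k\lesssim1/\kappa}2^k\lesssim1/\kappa$ to $N_m(\kappa)$, and the radii $r\geq1$ contribute $O(\ln(1/\kappa))$. So $\mathcal M(f)<\infty$.

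On the other hand, by self-similarity, $\beta\gtrsim2^{-k}$ on $2^k$ disjoint sets of a fixed positive measure, one above each Cantor interval of generation $k$. Thus $\mathcal B(f)>0$ and, by Theorem \ref{main}, $c_1\|Df\|<\mathcal M(f)<\infty$.
\end{remark}

\end{document}
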